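\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathsf H}
\newcommand{\GG}{\mathscr G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Invariant measures of Langevin SPDEs on the whole line\\ are Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
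\maketitle

\begin{abstract}
We consider the Langevin dynamics of a scalar field on $\R$, with space-time white noise, a coercive potential and a possibly nonlocal diffusion. Bignamini, De Vecchi and Villanueva Mariz identified its reversible measures with the solutions of the Dobrushin--Lanford--Ruelle equations, and asked whether every invariant measure is reversible. We prove that this is so under their assumptions alone. In particular, the interaction may decay like any integrable power, and phase transitions are allowed. We also prove that every invariant measure is translation invariant, and that from every initial law the dynamics approaches the set of Gibbs measures. All initial laws converge if and only if this set is a single point. The proofs combine a Mermin--Wagner deformation of space-time with a weak logarithmic Sobolev inequality which is uniform in the volume.
\end{abstract}

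\tableofcontents

\section{Introduction}

\subsection{Motivations and setting}

This paper determines the invariant measures and the possible long-time limits of the SPDE
\begin{equation}\label{eq:spde}
\partial_tu=-Au-V'(u)+\sqrt2\,\dot W,\qquad A:=H^\beta+m^2,\qquad t>0,\ x\in\R,
\end{equation}
where $m>0$. We work under the assumptions of \cite{BDV}, and we keep their labels.
\begin{enumerate}[start=0,label=(H\arabic*)]
\item $H^\beta$ has Fourier symbol $\psi(\xi)=\beta_0\xi^2+\int_\R(1-\cos\xi z)\bar\beta(z)\dd z$. Here $\beta_0\ge0$ and $\bar\beta=\int_0^\infty g_\sigma\lambda(\sigma)\dd\sigma$, where $g_\sigma$ is the centered Gaussian density of variance $\sigma$ and $\lambda$ is completely monotonic with $\int_0^\infty(\sigma\wedge1)\lambda(\sigma)\dd\sigma<\infty$. For some $s_2>0$ we have $\bar\beta(z)\lesssim|z|^{-1-2s_2}$ when $|z|\ge1$. Either $\beta_0>0$, and then $s_1:=1$, or $\bar\beta(z)\simeq|z|^{-1-2s_1}$ near $0$ for some $s_1\in(\frac12,1)$.
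\item $\dot W$ is a space-time white noise.
\item $V\in C^2(\R)$, and there are $q\ge1$ and $C,K\ge0$ such that $|V'(b)|\le C(1+|b|^q)$, $|V''(b)|\le C(1+|b|^{q-1})$ and $V''\ge-K$.
\item The weight $\rho_{r,k}(x)=(1+kx^2)^{-r/2}$ has $1<r<1+2s_2$, and $k>0$ is below the threshold $k_0(r,m)$ of \cite{BDV}.
\item $V$ is bounded from below.
\item $bV'(b)\ge\zeta_0|b|^{q+1}-\zeta_1$ for some $\zeta_0>0$ and $\zeta_1\geq0$.
\end{enumerate}
Set $L^p_{r,k}:=L^p(\R,\rho_{r,k}\dd x)$. Equation \eqref{eq:spde} defines a Markov semigroup $\{P_t\}_{t\ge0}$ on $\HH:=L^2_{r,k}$, and we write $\mu P_t$ for the law at time $t$ when the initial law is $\mu$.

A cylinder function is a map $\Phi(u)=F(\scal u{f_1},\dots,\scal u{f_n})$ with $F\in C_b^\infty(\R^n)$ and $f_i\in C_c^\infty(\R)$, where $\scal\cdot\cdot$ is the pairing of $L^2(\R)$. For such $\Phi$ and for $h\in C_c^\infty(\R)$ let
\[
\nabla\Phi:=\sum_i\partial_iF\,f_i,\qquad b_h(u):=\scal{Ah}u+\scal h{V'(u)},\qquad
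\mathcal N_0\Phi:=\sum_{i,j}\partial_{ij}F\,\scal{f_i}{f_j}-\sum_i\partial_iF\,b_{f_i}.
\]
Let $\gamma$ be the centered Gaussian measure with covariance $A^{-1}$. The following conditions on a Borel probability measure $\mu$ on $\HH$ are studied in \cite{BDV}. In (ii), (iv) and (v) it is part of the condition that $\int\|u\|^q_{L^{2q}_{r,k}}\dd\mu<\infty$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Invariance}: $\mu P_t=\mu$ for all $t\geq0$.
\item \emph{Infinitesimal invariance}: $\int\mathcal N_0\Phi\dd\mu=0$ for all cylinder functions $\Phi$.
\item \emph{Reversibility}: $\int\Psi P_t\Phi\dd\mu=\int\Phi P_t\Psi\dd\mu$ for all $t\ge0$ and $\Phi,\Psi\in C_b(\HH)$.
\item \emph{Infinitesimal reversibility}: $\mathcal N_0$ is symmetric on cylinder functions with respect to $\mu$.
\item \emph{Integration by parts}: $\int\scal h{\nabla\Phi}\dd\mu=\int\Phi\,b_h\dd\mu$ for all cylinder functions $\Phi$ and all $h\in C_c^\infty(\R)$.
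\item \emph{DLR equations}: $\mu(L^{2q}_{r,k}\cap C(\R))=1$ and, for every bounded open interval $\mathcal I$, the conditional law of $u$ given $u|_{\mathcal I^c}=y$ is proportional to $\exp(-\int_{\mathcal I}V(u)\dd x)\,\gamma^{\mathcal I,y}$. Here $\gamma^{\mathcal I,y}$ is the Gaussian measure with Dirichlet covariance in $\mathcal I$, centered at the $A$-harmonic extension of $y$.
\end{enumerate}
We denote by $\GG$ the set of measures satisfying (vi), and call them Gibbs measures. The main theorem of \cite{BDV} says that (i) and (ii) are equivalent, and that (iii)--(vi) are equivalent. Whether (i) implies (iii) is left open there, even for translation invariant measures \cite[Remark 10.16]{BDV}. Our first result answers this question.

\begin{theorem}\label{thm:main}
Assume (H0)--(H5). For every Borel probability measure $\mu$ on $\HH$, the six conditions (i)--(vi) are equivalent, and they imply that $\mu$ is invariant under all translations of $\R$.
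\end{theorem}

The second result describes the whole long-time behavior of the laws. An \emph{entire solution} is a family of probability measures $(\mu_t)_{t\in\R}$ on $\HH$ with $\mu_sP_{t-s}=\mu_t$ for $s\le t$. We write $\mathrm d_P$ for the Prokhorov distance.

\begin{theorem}\label{thm:attractor}
Assume (H0)--(H5).
\begin{enumerate}[label=(\alph*)]
\item If an entire solution is tight along some sequence $t_n\to-\infty$, then it is constant and its value belongs to $\GG$.
\item The set $\GG$ is compact and, for every tight family $\mathcal T$ of probability measures on $\HH$,
\[
\lim_{t\to\infty}\ \sup_{\mu\in\mathcal T}\ \mathrm d_P(\mu P_t,\GG)=0 .
\]
In particular, for every $\mu$, every limit point of $\mu P_t$ is a translation invariant Gibbs measure.
\item The law $\mu P_t$ converges as $t\to\infty$ for every $\mu$ if and only if $\GG$ is a single point.
\end{enumerate}
\end{theorem}

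Tightness cannot be dropped in (a): if $V(b)=b^2/2$, adding the constant function $e^{-(m^2+1)t}$ to the stationary Gaussian field gives a non-constant entire solution. Together with the uniqueness and non-uniqueness results of \cite[Corollary 12.2 and Theorem 13.2]{BDV}, we obtain the following.

\begin{corollary}
Assume (H0)--(H5). If $\int_{|z|\ge1}|z|\bar\beta(z)\dd z<\infty$, then \eqref{eq:spde} has exactly one invariant measure, and $\mu P_t$ converges to it for every $\mu$. For the double-well models with $s_2\le\frac12$ and $\#\GG\geq2$ constructed in \cite{BDV}, all invariant measures are translation invariant Gibbs measures, and there are initial laws for which $\mu P_t$ has no limit.
\end{corollary}

For lattice systems the question is classical. Holley \cite{Holley} treated translation invariant measures by means of the free energy; see \cite{HL} for a recent account for continuous spins. Translation invariance was removed in dimensions one and two, for interactions of finite range, by Holley and Stroock \cite{HS} and Fritz \cite{Fritz}; see also \cite{BRW} for lattice diffusions. Jahnel and K\"oppl \cite{JK} excluded time-periodic laws as well, for interactions with a finite first moment. On the line, that condition rules out phase transitions. For one-dimensional particle systems of finite range, limit points were shown to be invariant in \cite{Mountford,RV}. Translation invariance of one-dimensional lattice Gibbs measures with long-range interactions goes back to \cite{FVV}; see also \cite[Chapter 9]{Georgii}.

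In the continuum, reversible measures were characterized in \cite{Funaki,BDV}. The results of \cite{BDW,DHYZ} on singular equations concern all invariant measures, but only at high temperature. Our theorems need no condition on the temperature, on the first moment of $\bar\beta$ or on the symmetry of the initial law. They do not give a rate in Theorem \ref{thm:attractor}(b), nor a classification of $\GG$.

\subsection{Discussion of the ideas of the proofs}

The argument for an entire solution follows the scheme
\[
\begin{array}{ccccc}
\text{\bf tight past}&\overset{\text{Section \ref{sec:apriori}}}\Longrightarrow&\text{\bf bounded moments}&\overset{\text{Section \ref{sec:translation}}}\Longrightarrow&\text{\bf translation invariance}\\[4pt]
&&&&\Big\Downarrow\ {\scriptstyle\text{Sections \ref{sec:lsi} and \ref{sec:dissipation}}}\\[8pt]
&&\text{\bf DLR equations}&\overset{\text{\cite{BDV}}}\Longleftarrow&\text{\bf integration by parts}
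\end{array}
\]

\paragraph{Translation invariance.} The method of \cite{HS} controls the entropy flux through the boundary of a large box, which becomes harder as the interaction decays more slowly. We avoid this estimate. Space-time has dimension two and the translations form a continuous group, so we can use the logarithmic cutoff of the Mermin--Wagner theorem \cite{MW}, in the entropy form of \cite{Pfister,FP}. The heuristic that noise restores continuous symmetries in low dimension is also familiar in physics \cite{Bennett}.

Deforming the rough field $u$ itself would produce a singular law. We deform instead the noise, by an isometry, and the forcing $-V'(u)$, and then solve the linear equation. The result solves \eqref{eq:spde} with an additional drift, which is removed by Girsanov's theorem, as in asymptotic coupling \cite{Hairer}. The long range of the interaction enters through $\int|zG_t'(z)|\dd z$, where $G_t$ is the heat kernel, and this integral is at most $1$ whatever the tail of $\bar\beta$.

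\paragraph{Entropy dissipation.} For translation invariant laws we follow the free energy method of \cite{Holley}, and we compare with a finite-volume reversible dynamics, in the spirit of \cite{GPV}. An entropy bound of the order of the volume at time one is obtained by Girsanov's theorem; a bound of this kind is also used in \cite{BDW}. It shows that the dissipation per unit volume is small at most times.

\paragraph{A weak logarithmic Sobolev inequality.} To pass from most times to all large times, we show that a small Fisher information per unit volume forces an almost minimal free energy per unit volume. This is a weak logarithmic Sobolev inequality in the spirit of \cite{CGG}, and it holds uniformly in the volume even when several phases coexist. We prove it in the coordinates $\phi=A^{1/2}u$, in which $\gamma$ is a product measure.

\section{Notation and basic definitions}\label{sec:notation}

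Assumptions (H0)--(H5) are in force throughout. Adding a constant to $V$, we may suppose $V\ge0$.

\paragraph{Notation.}
\begin{itemize}
\item $\|\cdot\|$ is the norm of the unweighted space $L^2(\R)$, and $\tau_au:=u(\cdot+a)$.
\item $G_t$ is the convolution kernel of $e^{-tA}$. It is nonnegative and has mass $e^{-m^2t}$.
\item For a random field $u$ we set $\|u\|_{(p)}:=\operatorname{ess\,sup}_x\|u(x)\|_{L^p(\Omega)}$. A family of fields, or of their laws, has \emph{bounded moments} if $\|u\|_{(p)}$ is bounded on the family for each $p<\infty$.
\item For $L\in\N$ we set $\Lambda:=[-L,L]$, $U(u):=\int_\Lambda V(u)\dd x$ and $\pi_L:=Z_L^{-1}e^{-U}\gamma$. By Jensen's inequality, $0\le-\log Z_L\le CL$. The \emph{truncated equation} is \eqref{eq:spde} with $\one_\Lambda V'(u)$ in place of $V'(u)$, and $P_t^L$ is its semigroup.
\end{itemize}

\paragraph{Results taken from \cite{BDV}.}
\begin{enumerate}[label=(F\arabic*)]
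\item The semigroup $e^{-tA}$ is strongly continuous on $\HH$, with norm at most $e^{-ct}$ for some $c>0$, and $|Ah|\le C_h\rho_{r,k}$ for $h\in C_c^\infty(\R)$. For $u_0\in L^{2q}_{r,k}$, equation \eqref{eq:spde} has a unique mild solution, with continuous paths in $L^{2q}_{r,k}$. Two solutions with the same noise satisfy $\|u_t-u'_t\|_\HH\le e^{Kt}\|u_0-u_0'\|_\HH$. The solution map extends by continuity to $\HH$, so $P_t$ is Feller. (Lemmas 3.3 and 3.11, Proposition 6.4, Theorem 14.3.)
\item For every Borel probability measure on $\HH$ we have (i)$\Leftrightarrow$(ii) and (iii)$\Leftrightarrow$(iv)$\Leftrightarrow$(v)$\Leftrightarrow$(vi). This is Theorem 9.13, whose hypothesis $\mu(L^{2q}_{r,k}\cap C(\R))=1$ is automatic. Indeed, it is part of (vi) and follows from (i) by Lemma 9.6. Moreover (iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(ii) trivially, while (ii)$\Rightarrow$(i) and (v)$\Rightarrow$(iv) by Theorems 6.11 and 6.14.
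\item The truncated equation is well posed as in (F1). The measure $\pi_L$ is reversible for it, and satisfies the identity in (v) for $h$ supported in $\Lambda$. The cylinder functions are a core for the generator of $P_t^L$ in $L^2(\pi_L)$. Hence the Dirichlet form $\mathcal E_L$ is the closure of $g\mapsto\int\|\nabla g\|^2\dd\pi_L$. (Section 10.1, Proposition 16.1, Theorem 16.5.)
\end{enumerate}

\paragraph{Entropy.} We write $\Ent(\nu|\pi)$ for the relative entropy. We use Pinsker's inequality, the lower semicontinuity of $\Ent$, its monotonicity under maps, and the bound $-\log\int e^{-\Psi}\dd\pi\le\Ent(\nu|\pi)+\int\Psi\dd\nu$. We also need three standard facts (see \cite{BGL}).
\begin{enumerate}[label=(E\arabic*)]
\item Let $\nu=\varrho\,(\gamma_1\otimes\dots\otimes\gamma_n)$ have marginals $\nu_i$, and let $\varrho_i:=\varrho/\int\varrho\dd\gamma_i$ be the conditional density of the $i$-th coordinate. Then
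\[
\sum_i\Ent(\nu_i|\gamma_i)\le\Ent(\nu|\gamma_1\otimes\dots\otimes\gamma_n)\le\sum_i\int\log\varrho_i\dd\nu .
\]
\item Let $\sigma$ be the law of a white noise, possibly conditioned on a convex set of positive measure, and let $D$ be the Malliavin derivative. Then $\int g^2\log\big(g^2/\!\int g^2\dd\sigma\big)\dd\sigma\le2\int\|Dg\|^2\dd\sigma$. (The finite-dimensional marginals of $\sigma$ have log-concave densities with respect to the Gaussian measure \cite{Borell}, so the Bakry--\'Emery criterion applies.) Tilting $\sigma$ by $e^{-\Psi}$ multiplies the constant by at most $e^{\operatorname{osc}\Psi}$.
\item Set $I_L(\nu):=4\mathcal E_L\big(\sqrt{\mathrm d\nu/\mathrm d\pi_L}\big)\in[0,\infty]$. If $\Ent(\nu|\pi_L)<\infty$, then
\[
\Ent(\nu P_t^L|\pi_L)+\int_0^tI_L(\nu P_s^L)\dd s\le\Ent(\nu|\pi_L).
\]
(For densities bounded above and below this is an identity. The general case follows by truncation and lower semicontinuity.)
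\end{enumerate}
Two elementary lemmas on mild solutions, a Kato inequality and a Girsanov bound, are proved in Section \ref{sec:abstract}.

\part{The operator $A$ and a priori estimates}

\section{Analytic properties of the heat kernel}

For $t>0$ and $z\in\R$ we set
\[
\Gamma(t,z):=G_t(z)+(t+|z|)\sup_{|b|\le(t+|z|)/4}|G_t'(z+b)|.
\]

\begin{lemma}\label{lem:kernel}
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ belongs to $L^1\cap L^2((0,\infty)\times\R)$.
\item $\|A^{1/2}G_t\|_{L^1}\le Ce^{-m^2t}(1+t^{-1/(2s_1)})$.
\item $A^{-1/2}$ is the convolution with a positive even function $\kappa\in L^1\cap L^2(\R)$, nonincreasing on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H0), $G_t=e^{-m^2t}\E[g_{S_t}]$, where $S$ is the subordinator with $\E e^{-\xi^2S_t/2}=e^{-t\psi(\xi)}$. Moreover $\psi(\xi)\ge c|\xi|^{2s_1}$ for $|\xi|\ge1$. Hence, for $\alpha>0$,
\begin{equation}\label{eq:negmom}
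\E[S_t^{-\alpha}]=c_\alpha\int_\R|\xi|^{2\alpha-1}e^{-t\psi(\xi)}\dd\xi\le C_\alpha(1+t^{-\alpha/s_1}).
\end{equation}

(a) We have $|g_\sigma'(y)|\le C\sigma^{-1}e^{-y^2/(4\sigma)}$. If $|z|>t$ and $|b|\le(t+|z|)/4$, then $|z+b|\ge|z|/2$. Therefore
\[
g_\sigma(z)+(t+|z|)\sup_{|b|\le(t+|z|)/4}|g'_\sigma(z+b)|\le g_\sigma(z)+\frac C\sigma\Big(t\one_{|z|\le t}+|z|e^{-z^2/(16\sigma)}\Big).
\]
The right-hand side has $L^1(\R)$ norm at most $C(1+t^2/\sigma)$ and $L^2(\R)$ norm at most $C(\sigma^{-1/4}+t^{3/2}/\sigma)$. By Minkowski's inequality and \eqref{eq:negmom},
\begin{align*}
\|\Gamma(t,\cdot)\|_{L^1}&\le Ce^{-m^2t}\big(1+t^2+t^{2-1/s_1}\big),\\
\|\Gamma(t,\cdot)\|_{L^2}^2&\le Ce^{-2m^2t}\big(1+t^3+t^{3-2/s_1}+t^{-1/(2s_1)}\big).
\end{align*}
Both bounds are integrable in $t$, because $s_1>\frac12$.

(b) Since $\int(1\wedge z^2)\bar\beta(z)\dd z<\infty$, we have $\|Af\|_{L^1}\le C(\|f\|_{L^1}+\|f''\|_{L^1})$. As $\|g_\sigma''\|_{L^1}=C/\sigma$, \eqref{eq:negmom} gives $\|AG_t\|_{L^1}\le Ce^{-m^2t}(1+t^{-1/s_1})$. The formula $A^{1/2}f=c\int_0^\infty(f-e^{-sA}f)s^{-3/2}\dd s$ gives $\|A^{1/2}f\|_{L^1}^2\le C\|f\|_{L^1}\|Af\|_{L^1}$, and (b) follows.

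(c) The kernel $\kappa=\pi^{-1/2}\int_0^\infty t^{-1/2}G_t\dd t$ is a mixture of centered Gaussian densities, of total mass $1/m$. Finally $2\pi\|\kappa\|^2=\int(m^2+\psi)^{-1}\dd\xi<\infty$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

\begin{lemma}\label{lem:apriori}
There are constants $K_p$ and random fields $R_t\geq0$, depending only on the noise, such that $\|R_t\|_{(p)}\le K_p$ for all $t$ and $p$, and such that every solution of \eqref{eq:spde} or of the truncated equation satisfies
\[
|u_t|\le e^{-tA}|u_0|+R_t .
\]
\end{lemma}

\begin{proof}
By (F1) we may assume $u_0\in L^{2q}_{r,k}$. Let $z_t:=\sqrt2\int_0^te^{-(t-s)A}\dd W_s$. By Lemma \ref{lem:kernel}(a), the Gaussian variables $z_t(x)$ have bounded variance. By (H5) there is $b_0$ such that $bV'(b)\ge0$ for $|b|\ge b_0$. Treating separately the cases $|y|\ge|z|+b_0$ and $|y|<|z|+b_0$, we get
\[
-\sgn(y)V'(y+z)\le C(1+|z|^q),\qquad y,z\in\R .
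\]
Lemma \ref{lem:kato}, applied to $u-z$, gives the claim with $R_t:=|z_t|+C\int_0^te^{-(t-s)A}(1+|z_s|^q)\dd s$.
\end{proof}

In particular, if a family of initial laws has bounded moments, then so do the laws of the solutions, uniformly in $t$ and $L$. Let $\mathcal M$ be the set of laws with $\|u\|_{(p)}\le K_p$ for all $p$. It is weakly closed, because $u\mapsto\int_J|u|^p\dd x$ is lower semicontinuous on $\HH$ for every bounded interval $J$.

\begin{lemma}\label{lem:compact}
The set $\mathcal MP_1$ is tight. If $(\mu_n)$ is tight and $t_n\to\infty$, then $(\mu_nP_{t_n})$ is relatively compact and its limit points belong to $\mathcal M$.
\end{lemma}

\begin{proof}
If $\Law(u_0)\in\mathcal M$, the mild formulation gives
\[
\|\tau_au_1-u_1\|_{(2)}\le C\|\tau_aG_1-G_1\|_{L^1(\R)}+C\|\tau_aG-G\|_{L^1\cap L^2((0,1)\times\R)},
\]
which vanishes as $a\to0$. Let $\eta_N$ be a mollifier at scale $1/N$, and let $Q_Nu:=\one_{[-N,N]}(\eta_N*u)$. Then $Q_N$ is a compact operator on $\HH$. Since $\rho_{r,k}\in L^1$, we have $\E\|u_1-Q_Nu_1\|_\HH^2\to0$ uniformly over $\mathcal M$, while $\E\|u_1\|^2_\HH$ is bounded. This proves that $\mathcal MP_1$ is tight.

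For a general initial datum, let $\bar u_t:=(u_t\wedge R_t)\vee(-R_t)$. Its law is in $\mathcal M$, and $\|u_t-\bar u_t\|_\HH\le e^{-ct}\|u_0\|_\HH$ by Lemma \ref{lem:apriori}. Hence $\mathrm d_P(\mu_nP_{t_n},\mathcal M)\to0$. The same bound at time $t_n-1$ and (F1) give $\mathrm d_P(\mu_nP_{t_n},\mathcal MP_1)\to0$.
\end{proof}

\part{Main results}

\section{Asymptotic translation invariance}\label{sec:translation}

In this section we prove the following estimate.

\begin{theorem}\label{thm:MW}
Let $\mathcal F$ be a family of laws with bounded moments, let $a\in\R$ and let $\Phi$ be a cylinder function. There is $C>0$ such that, for all $\mu\in\mathcal F$ and $T\ge2$,
\[
\Big|\int\Phi\circ\tau_a\dd(\mu P_T)-\int\Phi\dd(\mu P_T)\Big|\le\frac C{\sqrt{\log T}} .
\]
\end{theorem}

\subsection{The deformed solution}

We may assume that $T$ is large. Fix a smooth function $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, and set
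\[
\theta(t,x):=a\,\chi\Big(\frac{\log|(t-T,x)|}{\log(T/2)}\Big),\qquad(t,x)\in\R^2 .
\]
Then $\theta=a$ on the disc of center $(T,0)$ and radius $\sqrt{T/2}$, and $\theta=0$ outside the disc with the same center and radius $T/2$. Between the two circles, the space-time gradient $\partial\theta$ is bounded by $C/(|(t-T,x)|\log T)$. Hence
\begin{equation}\label{eq:theta}
\|\partial\theta\|_{L^\infty}\le\frac C{\sqrt T}\le\frac14,\qquad\|\partial\theta\|^2_{L^2(\R^2)}\le\frac C{\log T}.
\end{equation}
So $\Theta_t(x):=x+\theta(t,x)$ is a diffeomorphism of $\R$, with derivative $J(t,x)\in[\frac34,\frac54]$.

For each $s$ the map $f\mapsto\sqrt{J(s,\cdot)}\,f\circ\Theta_s$ is unitary on $L^2(\R)$. Therefore the identity
\[
\iint f(s,y)\,W(\mathrm ds,\mathrm dy)=\iint f(s,\Theta_s(y))\sqrt{J(s,y)}\;\widetilde W(\mathrm ds,\mathrm dy),\qquad f\in L^2(\R_+\times\R),
\]
defines a space-time white noise $\widetilde W$ with respect to the same filtration as $W$.

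Let $u$ solve \eqref{eq:spde} with $\Law(u_0)\in\mathcal F$. Set $u^\theta(t,x):=u(t,\Theta_t(x))$ and, for $t\le T$,
\begin{equation}\label{eq:v}
\begin{split}
v(t,x):=G_t*u_0(x)&-\int_0^t\!\!\int_\R G_{t-s}(x-y)V'(u^\theta(s,y))\dd y\dd s\\
&+\sqrt2\int_0^t\!\!\int_\R G_{t-s}(x-y)\,\widetilde W(\mathrm ds,\mathrm dy).
\end{split}
\end{equation}
By Lemmas \ref{lem:kernel} and \ref{lem:apriori}, the adapted fields $u^\theta$ and $v$ have bounded moments, uniformly in $t$ and $T$.

\begin{lemma}\label{lem:w}
The difference $w:=v-u^\theta$ satisfies
\[
\sup_{t\le T}\|w_t\|_{(4)}\le\frac C{\sqrt T},\qquad\int_0^T\!\!\int_\R\|w(t,x)\|^2_{L^4(\Omega)}\dd x\dd t\le\frac C{\log T}.
\]
\end{lemma}

\begin{proof}
We evaluate the mild formulation of $u$ at $\Theta_t(x)$, change the space variable by $\Theta_s$ in both integrals, and subtract the result from \eqref{eq:v}. This gives
\[
w(t,x)=w^0(t,x)-\int_0^t\!\!\int_\R\mathsf k_1V'(u^\theta(s,y))\dd y\dd s+\sqrt2\int_0^t\!\!\int_\R\mathsf k_{1/2}\,\widetilde W(\mathrm ds,\mathrm dy),
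\]
where $w^0(t,x):=G_t*u_0(x)-G_t*u_0(\Theta_t(x))$ and
\[
\mathsf k_\alpha:=G_{t-s}(x-y)-G_{t-s}\big(x-y+\theta(t,x)-\theta(s,y)\big)J(s,y)^\alpha .
\]
The term $w^0$ vanishes outside the support of $\theta$. This support has area at most $T^2$, and $t\ge T/2$ on it, so that $\|w^0(t,x)\|_{L^4(\Omega)}\le Ce^{-m^2T/2}$.

Write $\tau=t-s$, $z=x-y$, and
\[
\omega(t,x;\tau,z):=|\partial\theta|(t-\tau,x-z)+\int_0^1|\partial\theta|(t-\varsigma\tau,x-\varsigma z)\dd\varsigma .
\]
We have $|1-J(s,y)^\alpha|\le\omega$ for $\alpha\in\{\frac12,1\}$, and $|\theta(t,x)-\theta(s,y)|\le(\tau+|z|)\min\{\omega,\frac14\}$. By the mean value theorem, $|\mathsf k_\alpha|\le2\Gamma(\tau,z)\,\omega(t,x;\tau,z)$. The kernel $\mathsf k_{1/2}$ is deterministic, so the stochastic integral is Gaussian. Hence
\[
\|w(t,x)-w^0(t,x)\|_{L^4(\Omega)}\le C\iint\Gamma\omega\dd\tau\dd z+C\Big(\iint\Gamma^2\omega^2\dd\tau\dd z\Big)^{1/2},
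\]
with integrals over $(0,\infty)\times\R$.

Since $\omega\le2\|\partial\theta\|_{L^\infty}$, the first estimate follows from Lemma \ref{lem:kernel}(a) and \eqref{eq:theta}. For each fixed $(\tau,z)$, the norm of $\omega$ in $L^2(\mathrm dt\,\mathrm dx)$ is at most $2\|\partial\theta\|_{L^2}$. By Minkowski's inequality for the first term and Fubini's theorem for the second, the right-hand side has norm in $L^2(\mathrm dt\,\mathrm dx)$ at most $C(\|\Gamma\|_{L^1}+\|\Gamma\|_{L^2})\|\partial\theta\|_{L^2}$. The second estimate follows from \eqref{eq:theta}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MW}}

By \eqref{eq:v}, $v$ is a mild solution of
\[
\partial_tv=-Av-V'(v)+h+\sqrt2\,\dot{\widetilde W},\qquad v_0=u_0,\qquad h:=V'(v)-V'(u^\theta).
\]
By (H2) and the moment bounds, $\|h(t,x)\|_{L^2(\Omega)}\le C\|w(t,x)\|_{L^4(\Omega)}$. Lemmas \ref{lem:girsanov} and \ref{lem:w} then give $\Ent(\Law(v_T)|\mu P_T)\le C/\log T$. By Pinsker's inequality,
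\[
|\E\Phi(v_T)-\E\Phi(u_T)|\le C/\sqrt{\log T}.
\]
On the other hand, $v_T=\tau_au_T+w_T$ on $[-\sqrt{T/2},\sqrt{T/2}]$. For large $T$ this interval contains the supports of the test functions defining $\Phi$. Hence $|\E\Phi(v_T)-\E\Phi(\tau_au_T)|\le C/\sqrt T$ by Lemma \ref{lem:w}. \qed

\section{A weak logarithmic Sobolev inequality}\label{sec:lsi}

For $f\in L^2(\R)$, let $\phi(f)$ be the limit in $L^2(\gamma)$ of $\scal u{f_n}$, where $f_n\in C_c^\infty(\R)$ and $A^{-1/2}f_n\to f$. Formally $\phi=A^{1/2}u$. Under $\gamma$, $\phi$ is a white noise and $u(x)=\phi(\kappa(x-\cdot))$. For a set $B\subseteq\R$, we denote by $\phi_B$ the restriction of $\phi$ to $B$ and by $\nu_B$ its law under a measure $\nu\ll\gamma$. We set
\[
u_B(x):=\phi(\one_B\kappa(x-\cdot)),\qquad\text{so that}\qquad u=u_B+u_{B^c}.
\]
The Malliavin derivative with respect to $\phi$ is $D=A^{-1/2}\nabla$, and $D_B:=\one_BD$.

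\begin{definition}
Let $\mathbf c=(c_p)_{p\ge1}$ be positive constants. A probability measure $\nu$ is \emph{$(\mathbf c,L)$-regular} if $\Ent(\nu|\gamma)\le c_1L$ and $\|\phi(f)\|_{L^p(\nu)}\le c_p\|f\|$ for all $p\geq1$ and all $f$ supported in an interval $[j,j+1]$, $j\in\mathbb Z$.
\end{definition}

The goal of this section is the following inequality.

\begin{theorem}\label{thm:lsi}
Fix $\mathbf c$ and $\eps>0$. There are $\ell\in\N$ and $C_\eps>0$ such that, for every $L\in\ell\N$ and all $(\mathbf c,L)$-regular measures $\nu$ and $\nu'$,
\[
\Ent(\nu|\pi_L)\le\Ent(\nu'|\pi_L)+\eps L+C_\eps I_L(\nu).
\]
\end{theorem}

In the proof, constants depend on $\mathbf c$, $A$, $V$ and the indicated subscripts, but never on $L$. We may assume $I_L(\nu)<\infty$. We let $\phi$ and $\phi'$ be independent with laws $\nu$ and $\nu'$, and we denote the corresponding fields by $u$ and $u'$.

\subsection{Preliminary estimates}

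Let $\bar\kappa(x):=\|\kappa\|$ for $|x|\le2$, and $\bar\kappa(x):=\kappa(|x|-1)$ otherwise. By Lemma \ref{lem:kernel}(c), $\|\kappa(x-\cdot)\|_{L^2([j,j+1])}\le\bar\kappa(x-j)$. If $B$ is a union of intervals $[j,j+1]$, let $w_B(x)$ be the sum of $\bar\kappa(x-j)$ over the corresponding $j$. Then
\begin{equation}\label{eq:wB}
\|u_B(x)\|_{L^p(\Omega)}+\|u'_B(x)\|_{L^p(\Omega)}\le2c_pw_B(x),\qquad\kappa*\one_B\le w_B\le C .
\end{equation}
In particular $u$ and $u'$ have bounded moments. A \emph{block} is an interval of length $\ell$ with integer endpoints. For a block $B$,
\begin{equation}\label{eq:folner}
\int_\R w_B\le C\ell,\qquad\int_{B^c}w_B+\int_Bw_{B^c}\le2\int_\R\bar\kappa(z)\min\{|z|+2,\ell+1\}\dd z=:\ell\,\eps_\ell ,
\end{equation}
and $\eps_\ell\to0$ as $\ell\to\infty$ by dominated convergence.

Next, $DU=\kappa*(\one_\Lambda V'(u))$, so that
\begin{equation}\label{eq:DU}
\|DU(x)\|_{L^4(\nu)}\le C\,\kappa*\one_\Lambda(x).
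\end{equation}
Write $\nu=g^2\pi_L=\varrho\gamma$ with $g\ge0$, and let $e:=2Dg/g$ on $\{g>0\}$ and $e:=0$ elsewhere. The function $\sqrt\varrho=Z_L^{-1/2}ge^{-U/2}$ belongs to the Gaussian Sobolev space $\mathbb D^{1,2}$, and
\begin{equation}\label{eq:score}
2D\sqrt\varrho=\sqrt\varrho\,(e-DU),\qquad\E\|e\|^2\le m^{-2}I_L(\nu).
\end{equation}
For bounded $g$, this follows by approximation with uniformly bounded cylinder functions, using (F3). For general $g$ we apply it to $g\wedge n$ and use $\E\|DU\|^2<\infty$. Finally, we set
\[
e_B:=\one_Be,\qquad I_B:=\E\|e_B\|^2,\qquad\varrho_B:=\varrho\Big/\!\int\varrho\dd\gamma_B .
\]
Thus $\varrho_B$ is the conditional density of $\phi_B$ given $\phi_{B^c}$, and $2D_B\sqrt{\varrho_B}=\sqrt{\varrho_B}\,(e_B-D_BU)$.

\subsection{The estimate in one block}

\begin{lemma}\label{lem:block}
There is $R_\ell$ such that, for every block $B\subseteq\Lambda$ and every $R\ge R_\ell$,
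\[
\E\log\varrho_B\le\Big(1+\frac{C_\ell}R\Big)\Ent(\nu_B'|\gamma_B)+\E\big[U(u_B'+u_{B^c})-U(u)\big]+C_{\ell,R}I_B+C_\ell R^{-1/3}.
\]
\end{lemma}

\begin{proof}
Set $U_B:=U(u)-U(u_{B^c})$, $U_B':=U(u_B'+u_{B^c})-U(u_{B^c})$ and
\[
N(\phi_B):=\int_\Lambda|u_B/w_B|^{q+1}w_B\dd x,\qquad M(\phi_{B^c}):=\int_\Lambda|u_{B^c}|^{q+1}w_B\dd x .
\]
By (H2), Young's inequality, \eqref{eq:wB} and \eqref{eq:folner},
\begin{equation}\label{eq:UB}
|U_B|\le C\int_\Lambda|u_B|(1+|u_B|^q+|u_{B^c}|^q)\dd x\le C\big(\ell+N(\phi_B)+M(\phi_{B^c})\big),
\end{equation}
and likewise for $U_B'$. The variables $N(\phi_B)$, $N(\phi_B')$, $M(\phi_{B^c})$, $U_B$ and $U_B'$ therefore have $L^2(\Omega)$ norm at most $C\ell$. Consider the convex set $\mathcal K:=\{N\le R\}$ and the event $\mathcal O:=\{\phi_B\in\mathcal K,\ M(\phi_{B^c})\le R\}$, and let $\alpha':=\nu_B'(\mathcal K)$. Then
\begin{equation}\label{eq:bad}
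\mathbb P(\mathcal O^c)+(1-\alpha')\le C_\ell/R .
\end{equation}
We choose $R_\ell\geq1$ so that $\alpha'\ge\frac12$.

\emph{Step 1: the event $\mathcal O^c$.} Let $S\ge1$ and $Y:=2(\sqrt{\varrho_B}-\sqrt S)_+$. On $\{\varrho_B>4S\}$ we have $Y^2\ge\varrho_B>1$. Since $y\log y\ge-1$, for fixed $\phi_{B^c}$ we get
\[
\int_{\varrho_B>4S}\varrho_B\log\varrho_B\dd\gamma_B\le\int Y^2\log Y^2\dd\gamma_B+\gamma_B(Y>0).
\]
Moreover $\gamma_B(Y>0)\le\int_{\varrho_B>S}\varrho_B\dd\gamma_B$ and $\int Y^2\dd\gamma_B\le4\int_{\varrho_B>S}\varrho_B\dd\gamma_B\le4$. We apply (E2) to $Y$ and average over $\phi_{B^c}$. Since $\E\|D_BU\|^4\le C_\ell$ by \eqref{eq:DU},
\begin{align*}
\E[\one_{\varrho_B>4S}\log\varrho_B]&\le2\E\big[\one_{\varrho_B>S}\|e_B-D_BU\|^2\big]+C\,\mathbb P(\varrho_B>S)\\
&\le4I_B+C_\ell\,\mathbb P(\varrho_B>S)^{1/2}.
\end{align*}
The case $S=1$ gives $\E\log^+\varrho_B\le4I_B+C_\ell$. Hence $\mathbb P(\varrho_B>S)\le(4I_B+C_\ell)/\log S$ for $S>1$. We now take $\log S=R^{2/3}$. By \eqref{eq:bad},
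\begin{equation}\label{eq:step1}
\E[\one_{\mathcal O^c}(\log\varrho_B+U_B)]\le\mathbb P(\mathcal O^c)\log(4S)+C_\ell(I_B+R^{-1/3})\le C_\ell(I_B+R^{-1/3}).
\end{equation}

\emph{Step 2: the event $\mathcal O$.} Fix $\phi_{B^c}$ with $M(\phi_{B^c})\le R$, and let
\[
Z:=\int_{\mathcal K}e^{-U_B}\dd\gamma_B,\qquad\alpha:=\int_{\mathcal K}\varrho_B\dd\gamma_B\le1 .
\]
By \eqref{eq:UB} and (E2), the measure $Z^{-1}\one_{\mathcal K}e^{-U_B}\gamma_B$ satisfies a logarithmic Sobolev inequality with a constant $C_{\ell,R}$. As a function of $\phi_B$, $\sqrt{\varrho_B}\,e^{U_B/2}$ is a constant multiple of $g$. For almost every $\phi_{B^c}$ it is therefore a limit of cylinder functions in the Sobolev norm of this measure, and the inequality applies to it. Since $\alpha\log\alpha\le0$, we obtain
\begin{equation}\label{eq:step2}
\int_{\mathcal K}(\log\varrho_B+U_B)\varrho_B\dd\gamma_B\le-\alpha\log Z+C_{\ell,R}\int\|e_B\|^2\varrho_B\dd\gamma_B .
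\end{equation}

We bound $-\log Z$ with the test measure $\bar\nu:=\nu_B'(\cdot|\mathcal K)$, namely
\[
-\log Z\le\Ent(\bar\nu|\gamma_B)+\int U_B'\dd\bar\nu .
\]
By Jensen's inequality, the contribution of $\mathcal K^c$ to $\Ent(\nu_B'|\gamma_B)$ is at least $(1-\alpha')\log(1-\alpha')$. With \eqref{eq:bad} this gives
\begin{align*}
\Ent(\bar\nu|\gamma_B)&\le\frac{\Ent(\nu_B'|\gamma_B)-(1-\alpha')\log(1-\alpha')}{\alpha'}-\log\alpha'\\
&\le\Big(1+\frac{C_\ell}R\Big)\Ent(\nu_B'|\gamma_B)+C_\ell R^{-1/2}.
\end{align*}
Averaging \eqref{eq:step2} over $\{M(\phi_{B^c})\le R\}$, we find
\[
\E[\one_{\mathcal O}(\log\varrho_B+U_B)]\le\Big(1+\frac{C_\ell}R\Big)\Ent(\nu_B'|\gamma_B)+\E\Big[\frac{\one_{\mathcal O}\one_{\mathcal K}(\phi_B')}{\alpha'}\,U_B'\Big]+C_{\ell,R}I_B+C_\ell R^{-1/2}.
\]
By \eqref{eq:bad}, the factor in front of $U_B'$ differs from $1$ by at most $C_\ell R^{-1/2}$ in $L^2(\Omega)$. So the expectation on the right is at most $\E U_B'+C_\ell R^{-1/2}$. Adding \eqref{eq:step1} and noting that $U_B'-U_B=U(u_B'+u_{B^c})-U(u)$, we obtain the statement.
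\end{proof}

\subsection{Proof of Theorem \ref{thm:lsi}}

Let $\mathscr B$ be the partition of $\Lambda$ into $2L/\ell$ blocks. By (E1),
\begin{equation}\label{eq:tensor}
\Ent(\nu|\gamma)\le\sum_{B\in\mathscr B}\E\log\varrho_B+\E\log\varrho_{\Lambda^c},\qquad\sum_{B\in\mathscr B}\Ent(\nu_B'|\gamma_B)\le\Ent(\nu'|\gamma)\le c_1L .
\end{equation}
For the exterior term we use (E2), \eqref{eq:score} and \eqref{eq:DU}, and then \eqref{eq:wB} and \eqref{eq:folner}:
\begin{equation}\label{eq:exterior}
\E\log\varrho_{\Lambda^c}\le I_{\Lambda^c}+\E\|D_{\Lambda^c}U\|^2\le I_{\Lambda^c}+C\int_{\Lambda^c}\kappa*\one_\Lambda\dd x\le I_{\Lambda^c}+C\eps_\ell L .
\end{equation}

It remains to sum the energy terms. Let $x\in B_0\in\mathscr B$. By (H2) and \eqref{eq:wB}, at the point $x$ we have
\[
\E|V(u_B'+u_{B^c})-V(u)|\le Cw_B(x)\quad(B\ne B_0),\qquad\E|V(u_{B_0}'+u_{B_0^c})-V(u')|\le Cw_{B_0^c}(x).
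\]
Since $\sum_{B\neq B_0}w_B\le w_{B_0^c}$, integrating over $\Lambda$ and using \eqref{eq:folner} gives
\begin{equation}\label{eq:energy}
\sum_{B\in\mathscr B}\E\big[U(u_B'+u_{B^c})-U(u)\big]\le\E U(u')-\E U(u)+C\eps_\ell L .
\end{equation}
Combining Lemma \ref{lem:block} with \eqref{eq:score} and \eqref{eq:tensor}--\eqref{eq:energy}, we get
\[
\Ent(\nu|\gamma)+\E U(u)\le\Ent(\nu'|\gamma)+\E U(u')+(C\eps_\ell+C_\ell R^{-1/3})L+C_{\ell,R}I_L(\nu).
\]
Recall that $\Ent(\nu|\pi_L)=\Ent(\nu|\gamma)+\E U(u)+\log Z_L$, and likewise for $\nu'$. We conclude by choosing first $\ell$ and then $R$ large. \qed

\section{Entropy dissipation and the integration by parts formula}\label{sec:dissipation}

Fix a cylinder function $\Phi$ and $h\in C_c^\infty(\R)$. For a law $\nu$ with bounded moments, we measure the failure of (v) by
\[
\Delta(\nu):=\int\big[\scal h{\nabla\Phi}-\Phi\,b_h\big]\dd\nu,\qquad\Delta_a(\nu):=\Delta(\nu\circ\tau_a^{-1}).
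\]

\begin{theorem}\label{thm:defect}
If $\mathcal F$ is a family of translation invariant laws with bounded moments, then
\[
\lim_{T\to\infty}\ \sup_{\mu\in\mathcal F}\ \int_T^{T+1}\Delta(\mu P_t)^2\dd t=0 .
\]
\end{theorem}

\subsection{The finite-volume approximation}

Let $u$ solve \eqref{eq:spde} with $\Law(u_0)=\mu\in\mathcal F$. Let $\zeta_0$ have law $\gamma$ and be independent of $u_0$ and $W$. Let $u^L$ solve the truncated equation, with the same noise and with $u_0^L:=\one_\Lambda u_0+\one_{\Lambda^c}\zeta_0$, and set $\nu_t^L:=\Law(u_t^L)$. By Lemma \ref{lem:apriori}, $u_t$ and $u_t^L$ have bounded moments. All the constants below are uniform in $\mu\in\mathcal F$.

\begin{lemma}\label{lem:regular}
There are $C$ and $\mathbf c$ such that $\Ent(\nu_t^L|\pi_L)\le CL$ and $\nu_t^L$ is $(\mathbf c,L)$-regular, for all $t\ge1$ and $L\in\N$.
\end{lemma}

\begin{proof}
Let $\zeta_t$ solve $\partial_t\zeta=-A\zeta+\sqrt2\,\dot W$ with initial datum $\zeta_0$, so that $\Law(\zeta_t)=\gamma$. With $d:=\one_\Lambda(u_0-\zeta_0)$ we have
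\begin{equation}\label{eq:decomp}
u_t^L=\zeta_t+e^{-tA}d-\int_0^te^{-(t-s)A}\one_\Lambda V'(u_s^L)\dd s .
\end{equation}
Thus $u_1^L=\zeta_1+\int_0^1e^{-(1-s)A}f_s\dd s$, where $f_s:=e^{-sA}d-\one_\Lambda V'(u_s^L)$ is adapted and $\E\int_0^1\|f_s\|^2\dd s\le CL$. Lemma \ref{lem:girsanov} for the linear equation gives $\Ent(\nu_1^L|\gamma)\le CL$. Since $\E U(u_1^L)\le CL$ and $Z_L\le1$, we get $\Ent(\nu_1^L|\pi_L)\le CL$. By (E3) this persists for $t\ge1$. Then also $\Ent(\nu_t^L|\gamma)\le\Ent(\nu_t^L|\pi_L)-\log Z_L\le CL$.

By \eqref{eq:decomp} and Lemma \ref{lem:kernel}(b), the field $\eta_t:=A^{1/2}(u_t^L-\zeta_t)$ belongs to $L^2(\R)$ almost surely, and $\|\eta_t\|_{(p)}\le C_p$ for $t\ge1$. Here we use again $s_1>\frac12$. Since $\nu_t^L\ll\gamma$, we can pass to the limit in probability in the definition of $\phi(f)$, and we obtain
\[
\phi(f)(u_t^L)=\phi(f)(\zeta_t)+\scal{\eta_t}f .
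\]
If $f$ is supported in a unit interval, the right-hand side has $L^p(\Omega)$ norm at most $C_p(\|f\|+\|f\|_{L^1})\le2C_p\|f\|$.
\end{proof}

\begin{lemma}\label{lem:local}
For every $T>0$, $\displaystyle\lim_{L\to\infty}\ \sup_{t\le T}\ \sup_{|a|\le L/2}|\Delta_a(\nu_t^L)-\Delta(\mu P_t)|=0$.
\end{lemma}

\begin{proof}
The difference $y:=u-u^L$ has drift $f:=-\one_\Lambda(V'(u)-V'(u^L))-\one_{\Lambda^c}V'(u)$, and $\sgn(y)f\le K|y|+\one_{\Lambda^c}|V'(u)|$. By Lemma \ref{lem:kato}, the bounded function $\delta_t(x):=\|y_t(x)\|_{L^2(\Omega)}$ satisfies
\[
\delta_t\le CG_t*\one_{\Lambda^c}+\int_0^tG_{t-s}*(K\delta_s+C\one_{\Lambda^c})\dd s .
\]
Iterating, we get $\delta_t\le Ce^{Kt}G_t*\one_{\Lambda^c}+C\int_0^te^{Ks}G_s*\one_{\Lambda^c}\dd s$. Hence $\delta_t(x)\to0$ as $L\to\infty$, uniformly for $t\le T$ and $|x|\le3L/4$.

Let $f_1,\dots,f_n$ be the test functions defining $\Phi$. By (H2) and the moment bounds,
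\[
|\Delta_a(\nu_t^L)-\Delta_a(\mu P_t)|\le C\int_\R\Big(|Ah|+|h|+\sum_i|f_i|\Big)(x)\,\delta_t(x+a)\dd x .
\]
The first factor is integrable, so the right-hand side vanishes uniformly for $t\le T$ and $|a|\le L/2$. Finally, the equation commutes with translations, so $\mu P_t$ is translation invariant and $\Delta_a(\mu P_t)=\Delta(\mu P_t)$.
\end{proof}

\begin{lemma}\label{lem:fisher}
If $\operatorname{supp}h\subseteq[-L/2,L/2]$ and $\nu\ll\pi_L$ has bounded moments, then
\[
\int_{-L/2}^{L/2}\Delta_a(\nu)^2\dd a\le\|\Phi\|_\infty^2\|h\|_{L^1}^2\,I_L(\nu).
\]
\end{lemma}

\begin{proof}
Assume $I_L(\nu)<\infty$ and write $\nu=g^2\pi_L$. For $|a|\le L/2$, the function $h_a:=h(\cdot-a)$ is supported in $\Lambda$, and $b_h\circ\tau_a=b_{h_a}$. The integration by parts formula for $\pi_L$, applied to $(\Phi\circ\tau_a)g^2$, gives
\[
\Delta_a(\nu)=-2\int(\Phi\circ\tau_a)\,g\,\scal{h_a}{\nabla g}\dd\pi_L .
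\]
This holds first for cylinder $g$, then for bounded $g$ by (F3), and in general by truncation, since $b_{h_a}\in L^1(\nu)$. Hence $\Delta_a(\nu)^2\le4\|\Phi\|_\infty^2\int\scal{h_a}{\nabla g}^2\dd\pi_L$. By Young's convolution inequality, $\int_\R\scal{h_a}{\nabla g}^2\dd a\le\|h\|_{L^1}^2\|\nabla g\|^2$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:defect}}

Let $\eps>0$. Take $\mathbf c$ from Lemma \ref{lem:regular}, and $\ell$, $C_\eps$ from Theorem \ref{thm:lsi}. Let $T\geq2$ and $L\in\ell\N$. By (E3) and Lemma \ref{lem:regular} there is $s\in[1,T]$ with $I_L(\nu_s^L)\le CL/(T-1)$. We use (E3) again, and then Theorem \ref{thm:lsi} with $\nu=\nu_s^L$ and $\nu'=\nu_{T+1}^L$:
\[
\int_T^{T+1}I_L(\nu_t^L)\dd t\le\Ent(\nu_s^L|\pi_L)-\Ent(\nu_{T+1}^L|\pi_L)\le\Big(\eps+\frac{CC_\eps}{T-1}\Big)L .
\]
We divide by $L$ and let $L\to\infty$ with $T$ fixed. By Lemmas \ref{lem:local} and \ref{lem:fisher},
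\[
\int_T^{T+1}\Delta(\mu P_t)^2\dd t\le\|\Phi\|_\infty^2\|h\|_{L^1}^2\Big(\eps+\frac{CC_\eps}{T-1}\Big),\qquad\mu\in\mathcal F .
\]
Letting $T\to\infty$ and then $\eps\to0$ concludes the proof. \qed

\section{Invariant measures and long-time behavior}

Both main theorems follow from the next statement.

\begin{proposition}\label{prop:liouville}
An entire solution with bounded moments is constant, and its value is a translation invariant Gibbs measure.
\end{proposition}

\begin{proof}
Let $\mathcal F:=\{\mu_t:t\in\R\}$. For every $t$ and $T$ we have $\mu_t=\mu_{t-T}P_T$. Letting $T\to\infty$ in Theorem \ref{thm:MW}, we see that each $\mu_t$ is translation invariant. Theorem \ref{thm:defect} therefore applies to $\mathcal F$, and
\[
\int_t^{t+1}\Delta(\mu_s)^2\dd s=\int_T^{T+1}\Delta(\mu_{t-T}P_s)^2\dd s\longrightarrow0\qquad\text{as }T\to\infty .
\]
The map $s\mapsto\Delta(\mu_s)$ is continuous, by the continuity of the paths in $L^{2q}_{r,k}$ and the moment bounds. Hence $\Delta(\mu_s)=0$ for all $s$, $\Phi$ and $h$, which means that each $\mu_s$ satisfies (v). By (F2), $\mu_s$ is a Gibbs measure and is reversible. In particular it is invariant, so the solution is constant.
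\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be invariant. By Lemma \ref{lem:compact} with $\mu_n=\mu$, we have $\mu\in\mathcal M$. Proposition \ref{prop:liouville}, applied to $\mu_t\equiv\mu$, shows that $\mu$ is a translation invariant Gibbs measure. Thus (i) implies (vi). The other implications are (F2) and the trivial one from (iii) to (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attractor}]
(a) For each $t$ and all large $n$ we have $\mu_t=\mu_{t_n}P_{t-t_n}$. So $\mu_t\in\mathcal M$ by Lemma \ref{lem:compact}, and Proposition \ref{prop:liouville} applies.

(b) By Theorem \ref{thm:main}, $\GG$ is the set of invariant measures. It is closed by the Feller property and is contained in the tight set $\mathcal MP_1$, so it is compact.

Let $\mu_n\in\mathcal T$ and $t_n\to\infty$. By Lemma \ref{lem:compact} and a diagonal argument, along a subsequence $\mu_nP_{t_n-j}$ converges to some $\nu_{-j}\in\mathcal M$ for every integer $j\ge0$. By the Feller property, $\nu_{-j-1}P_1=\nu_{-j}$. Hence $\nu_t:=\nu_{-j}P_{t+j}$, with any $j\ge\max\{0,-t\}$, defines an entire solution, which has bounded moments by Lemma \ref{lem:apriori}. By Proposition \ref{prop:liouville}, $\nu_0\in\GG$. Since the sequences were arbitrary, (b) follows.

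(c) If $\GG$ is a single point, convergence follows from (b). Otherwise the compact convex set $\GG$ has two distinct extreme points $\nu^0$ and $\nu^1$. They are extreme among the invariant measures, hence ergodic \cite[Section 3.2]{DZ}, and they are reversible. By the spectral theorem and density, $P_tf\to\int f\dd\nu^i$ in $L^1(\nu^i)$ for every $f\in L^1(\nu^i)$. So $\mu P_t\to\nu^i$ whenever $\mu P_1\ll\nu^i$.

We claim that $\mu P_1\ll\nu^i$ if $\mu$ is the law of a field $u_0$ with bounded moments which agrees, outside a bounded interval $J$, with a field $u_0'$ of law $\nu^i$. Let $d:=u_0'-u_0$ and $v_t:=u_t+(1-t)e^{-tA}d$ for $t\in[0,1]$. Then $v_0=u_0'$, $v_1=u_1$, and $v$ solves \eqref{eq:spde} with the additional drift $h:=V'(v)-V'(u)-e^{-tA}d$. Since $\|h(t,x)\|_{L^2(\Omega)}\le CG_t*\one_J(x)$, Lemma \ref{lem:girsanov} gives $\Ent(\mu P_1|\nu^i)<\infty$, which proves the claim.

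Let $Y^0$ and $Y^1$ have laws $\nu^0$ and $\nu^1$, and let $i(n)$ be the parity of $n$. We construct $0=L_0<L_1<\cdots$ with $L_n\geq n$, and set $u_0:=Y^{i(n)}$ on $\{L_{n-1}\le|x|<L_n\}$. Given $L_0,\dots,L_{n-1}$, let $u_0^n$ be equal to $u_0$ on $\{|x|<L_{n-1}\}$ and to $Y^{i(n)}$ elsewhere. By the claim, there is $t_n\ge n$ such that $\mathrm d_P(\Law(u^n_{t_n}),\nu^{i(n)})\le1/n$. We then choose $L_n$ so large that $e^{2Kt_n}\int_{|x|\ge L_n}\rho_{r,k}\dd x\le1/n$. Since $u_0=u_0^n$ on $\{|x|<L_n\}$, (F1) gives $\E\|u_{t_n}-u^n_{t_n}\|_\HH^2\le C/n$. Thus both $\nu^0$ and $\nu^1$ are limit points of $\Law(u_t)$.
\end{proof}

\part{Abstract results on mild solutions}

\section{A Kato inequality and a Girsanov bound}\label{sec:abstract}

The two lemmas of this section are standard in spirit, and depend only on (F1) and (H2). We prove them in the form in which they were used.

\begin{lemma}\label{lem:kato}
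Let $y_t=e^{-tA}y_0+\int_0^te^{-(t-s)A}f_s\dd s$, with $y_0\in\HH$ and $f\in L^1(0,T;\HH)$. If $g\in L^1(0,T;\HH)$ is nonnegative and $\sgn(y)f\le g$ almost everywhere, then
\[
|y_t|\le e^{-tA}|y_0|+\int_0^te^{-(t-s)A}g_s\dd s .
\]
\end{lemma}

\begin{proof}
Let $j(b):=\sqrt{b^2+\eps^2}-\eps$. Since $j$ is convex with $j(0)=0$, and $G_t$ has mass at most one, we have $j(e^{-tA}y)\le e^{-tA}j(y)$. By convexity, for $s<s'$,
\[
j(y_{s'})\le e^{-(s'-s)A}j(y_s)+j'(y_{s'})\int_s^{s'}e^{-(s'-\tau)A}f_\tau\dd\tau .
\]
We apply $e^{-(t-s')A}$, sum over a partition of $[0,t]$, and let the mesh tend to zero. Since $y\in C([0,T];\HH)$ and $j'$ is bounded and continuous, dominated convergence gives
\[
j(y_t)\le e^{-tA}j(y_0)+\int_0^te^{-(t-s)A}[j'(y_s)f_s]\dd s .
\]
Finally $j'(y)f\le g$, and we let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:girsanov}
Let $\dot W$ be a space-time white noise with respect to some filtration, and let $h$ be progressively measurable with $\E\int_0^T\|h_t\|^2\dd t<\infty$. Let $v$ be an adapted mild solution of
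\[
\partial_tv=-Av-V'(v)+h+\sqrt2\,\dot W,
\]
with $\sup_{t\le T}\|v_t\|_{(2q)}<\infty$. Then
\[
\Ent\big(\Law(v_T)\,\big|\,\Law(v_0)P_T\big)\le\frac14\,\E\int_0^T\|h_t\|^2\dd t .
\]
The same holds for the linear equation $V'=0$ and its semigroup, without the moment condition.
\end{lemma}

\begin{proof}
Let $\sigma_n$ be the first time at which $\int_0^t\|h_s\|^2\dd s$ reaches $n$. By Girsanov's theorem there is a measure $\mathbb Q_n$, equivalent to $\mathbb P$ and equal to it at time $0$, under which $W^n_t:=W_t+2^{-1/2}\int_0^{t\wedge\sigma_n}h_s\dd s$ is a cylindrical Wiener process on $[0,T]$. Moreover
\[
\Ent(\mathbb P|\mathbb Q_n)=\frac14\,\E\int_0^{T\wedge\sigma_n}\|h_t\|^2\dd t .
\]
Let $v^n$ solve \eqref{eq:spde} with noise $W^n$ and initial datum $v_0$. Under $\mathbb Q_n$, the law of $v_T^n$ is $\Law(v_0)P_T$. So the required bound holds for the law of $v_T^n$ under $\mathbb P$.

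On $\{\sigma_n>T\}$, Lemma \ref{lem:kato} applies to $y=v-v^n$ with $g=K|y|$, and Gronwall's inequality gives $v=v^n$. For the linear equation this identity is immediate. Since $\mathbb P(\sigma_n>T)\to1$, the claim follows from the lower semicontinuity of the entropy.
\end{proof}

\end{document}
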